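\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A Short Construction of Boundaries for Baumslag-Solitar Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilbault, Moran and Tirel constructed $\mathcal{EZ}$-structures on Baumslag-Solitar groups and $\mathcal{Z}$-structures on generalized Baumslag-Solitar groups. We give a short proof that all of these groups admit $\mathcal{EZ}$-structures. It uses an explicit CAT(0) metric on the product of a line and a tree, for which the translates of a compact set are uniformly bounded and each group element lies at bounded distance from an isometry. Both properties come from one elementary inequality.
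\end{abstract}
\maketitle

\section{Introduction}

Bestvina's $\mathcal{Z}$-structures \cite{Bes96} isolate the features shared by the boundaries of hyperbolic and CAT(0) groups. One asks for a geometric action on a contractible space, and for a well-behaved compactification of that space in which distant translates of a compact set become small. The last requirement is the \emph{nullity condition}. When the action extends over the boundary, one has an $\mathcal{EZ}$-structure in the sense of Farrell and Lafont \cite{FaLa05}.

Natural test cases are the Baumslag-Solitar groups
\[
BS(m,n)=\langle s,t\mid ts^{m}t^{-1}=s^{n}\rangle\qquad(m,n\neq0)
\]
and, more broadly, the \emph{generalized Baumslag-Solitar groups}: fundamental groups of finite connected graphs of groups in which all vertex and edge groups are infinite cyclic. This note gives a simple proof of the following.

\begin{theorem}\label{main}
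Let $G$ be a generalized Baumslag-Solitar group, for instance any $BS(m,n)$, and let $T$ be its Bass-Serre tree. Then $G$ admits an $\mathcal{EZ}$-structure whose boundary is the suspension $S^{0}\ast\partial_{\infty}T$.
\end{theorem}

The statement is known. Guilbault, Moran and Tirel \cite{GMT19} proved it for $BS(m,n)$. They deduced $\mathcal{Z}$-structures for the generalized groups from Whyte's quasi-isometry classification \cite{Why01} and boundary swapping. Guilbault, Moran and Schreve \cite{GMS22} then obtained $\mathcal{EZ}$-structures for graphs of closed flat manifolds of a common dimension, and dimension one gives Theorem \ref{main}. Both papers start from an action on $\R\times T$ and compress the $\R$-factor by a fixed homeomorphism, an iterated logarithm in \cite{GMT19}. The translates of a fundamental domain still have unbounded diameters. Nullity therefore requires estimates of visual angles or of sublinear growth, and equivariance requires a separate study of the limiting slopes of images of rays.

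We take from \cite{GMT19} the plan of reparametrizing the lines of $\R\times T$ logarithmically and then adding the visual boundary. The new ingredient is the choice of coordinate, which varies from line to line:
\[
h(x,y)=\arsinh\bigl(e^{-\|y\|}x\bigr),
\]
where $\|y\|$ is the suitably scaled distance from $y$ to a base vertex of $T$. In this coordinate all errors are \emph{bounded}, and the visual boundary does not see bounded errors. Nullity, equivariance and the invariant metric all follow from Lemma \ref{key}. No angles or slopes are computed, and all generalized Baumslag-Solitar groups are treated at once. We assume only Bass-Serre theory and the standard facts recalled in Section \ref{visual}.

Related compactifications of products, built by weighing one factor against the other, appear in \cite[Example 3.1]{Bes96}, \cite{Tir11} and \cite{GHP24}. The affine action in Section \ref{standard} is well known (see \cite{GaJa03,CoVa15}), but we prove what we need about it.

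\section{Background}

\subsection{Visual boundaries}\label{visual}

Let $(X,d)$ be a proper CAT(0) space with base point $o$, and let $\overline{X}=X\cup\partial_{\infty}X$ be its visual compactification. The cone topology on $\overline{X}$ is the coarsest one making all the radial projections $\pi_{r}\colon\overline{X}\to\overline{B}(o,r)$ continuous. The following facts are standard; see \cite[Chapter II.8]{BrHa99} and \cite[Sections 2 and 3]{GuMo19}.

\begin{enumerate}
\item[(V1)] $\overline{X}$ is a compact metrizable absolute retract (AR), and $\partial_{\infty}X$ is a \emph{$\mathcal{Z}$-set} in it. That is, $\partial_{\infty}X$ is closed, and some homotopy $H_{t}\colon\overline{X}\to\overline{X}$ with $H_{0}=\mathrm{id}$ misses it for all $t>0$.
\item[(V2)] An action on $X$ by isometries extends to an action on $\overline{X}$ by homeomorphisms.
\item[(V3)] If $p_{i},q_{i}\in X$ satisfy $d(p_{i},q_{i})\leq C$ for all $i$, and $p_{i}\to z\in\partial_{\infty}X$, then $q_{i}\to z$.
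\end{enumerate}

To see (V3), put $r_{i}=\min\{d(o,p_{i}),d(o,q_{i})\}$, which tends to infinity. The map $\pi_{r_{i}}$ is $1$-Lipschitz on $X$, so the CAT(0) inequality gives $d(\pi_{r}p_{i},\pi_{r}q_{i})\leq Cr/r_{i}$ once $r_{i}\geq r$. For fixed $r$ this tends to $0$.

Our only example will be $\R\times T$ with the $\ell^{2}$ metric, where $T$ is a locally finite tree with edges of equal length. This is a proper CAT(0) space with visual boundary $S^{0}\ast\partial_{\infty}T$.

\subsection{$\mathcal{Z}$-structures}

We use the same definition as \cite{GMT19}.

\begin{definition}\label{defZ}
A pair $(\overline{X},Z)$ is a \emph{$\mathcal{Z}$-structure} on a group $G$ if:
\begin{enumerate}
\item $\overline{X}$ is a compact AR;
\item $Z\subseteq\overline{X}$ is a $\mathcal{Z}$-set;
\item $G$ acts properly and cocompactly on $X=\overline{X}-Z$, preserving a proper metric that induces the topology of $X$;
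\item (nullity) given a compact $K\subseteq X$ and an open cover $\mathcal{U}$ of $\overline{X}$, there are only finitely many $g\in G$ for which $gK$ lies in no member of $\mathcal{U}$.
\end{enumerate}
It is an \emph{$\mathcal{EZ}$-structure} if the action also extends to an action on $\overline{X}$ by homeomorphisms.
\end{definition}

\section{$\mathcal{Z}$-structures on generalized Baumslag-Solitar groups}

\subsection{The groups and their trees}

A generalized Baumslag-Solitar group $G$ is described by a finite connected oriented graph $\Gamma$, a maximal subtree $\Gamma_{0}$, and nonzero integers $m_{E},n_{E}$ for each edge $E$. It has a generator $s_{u}$ for each vertex $u$, a generator $t_{E}$ for each edge $E$, and relations
\[
t_{E}\,s_{u}^{m_{E}}\,t_{E}^{-1}=s_{w}^{n_{E}}\quad(E\text{ an edge from }u\text{ to }w),\qquad t_{E}=1\quad(E\subseteq\Gamma_{0}).
\]
A single vertex with a single loop gives $BS(m,n)$.

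By Bass-Serre theory \cite[Section I.5]{Ser80}, $G$ acts without inversions on a tree $T$ with quotient $\Gamma$. The vertex stabilizers $G_{v}$ are the conjugates of the infinite cyclic groups $\langle s_{u}\rangle$. The stabilizer of an edge over $E$ has indices $|m_{E}|$ and $|n_{E}|$ in the stabilizers of its endpoints. In particular, $T$ is locally finite.

Fix $L\geq2$ with $|m_{E}|,|n_{E}|\leq L$ for all $E$, and give every edge of $T$ length $\log L$. Write $d_{T}$ for the resulting metric, choose a vertex $v_{0}$, and put $\|y\|=d_{T}(v_{0},y)$ for $y\in T$.

\subsection{The standard action on $\R\times T$}\label{standard}

\begin{lemma}\label{action}
There is an action of $G$ on $\R$ by affine maps $gx=a_{g}x+b_{g}$ such that
\begin{enumerate}
\item the diagonal action on $X=\R\times T$ is free, proper and cocompact;
\item $|a_{g}|\leq e^{\|gv_{0}\|}$ for all $g\in G$.
\end{enumerate}
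\end{lemma}

\begin{proof}
Since $\Gamma_{0}$ is a tree, there are nonzero real numbers $c_{u}$ with $m_{E}c_{u}=n_{E}c_{w}$ for every edge $E\subseteq\Gamma_{0}$ from $u$ to $w$. The maps
\[
s_{u}x=x+c_{u},\qquad t_{E}x=\frac{n_{E}c_{w}}{m_{E}c_{u}}\,x\quad(E\text{ any edge from }u\text{ to }w)
\]
satisfy the relations, so they define an affine action. For each vertex $v$ of $T$, a generator of $G_{v}$ acts on $\R$ as a translation through some distance $\lambda(v)>0$.

(1) An element that fixes a point of $T$ lies in some $G_{v}$, and $G_{v}$ acts freely on $\R$. So the action on $X$ is free. Any compact subset of $X$ lies in a set $K=I\times D$, with $I$ a compact interval and $D$ a finite subtree. If $gK$ meets $K$, then $g$ carries some vertex $v$ of $D$ to a vertex of $D$. This confines $g$ to finitely many cosets $g_{0}G_{v}$, and in each of them only finitely many elements satisfy $gI\cap I\neq\emptyset$. So the action is proper. Finally, each vertex or closed edge $\sigma$ of $T$ is fixed by an element that translates $\R$ nontrivially, so $\R\times\sigma$ is covered by translates of a compact set. There are finitely many orbits of such $\sigma$, which gives cocompactness.

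(2) If $v$ and $v'$ span an edge, a generator of its stabilizer translates $\R$ through $k\lambda(v)=k'\lambda(v')$, where $1\leq k,k'\leq L$ are the two indices. Hence $\lambda(v')\leq L\lambda(v)$. Since edges have length $\log L$, induction gives $\lambda(v)\leq e^{\|v\|}\lambda(v_{0})$ for every vertex $v$. On the other hand, $G_{gv_{0}}=gG_{v_{0}}g^{-1}$ implies $\lambda(gv_{0})=|a_{g}|\lambda(v_{0})$.
\end{proof}

\subsection{An adjusted metric on $\R\times T$}

Define $h\colon X\to\R$ and $F\colon X\to\R\times T$ by
\[
h(x,y)=\arsinh\bigl(e^{-\|y\|}x\bigr),\qquad F(x,y)=(h(x,y),y).
\]
Then $F$ is a homeomorphism, with inverse $(x,y)\mapsto(e^{\|y\|}\sinh x,y)$. Let $d$ be the pullback under $F$ of the $\ell^{2}$ metric:
\[
d\bigl((x,y),(x',y')\bigr)^{2}=|h(x,y)-h(x',y')|^{2}+d_{T}(y,y')^{2}.
\]
Thus $(X,d)$ is a proper CAT(0) space with the product topology, and $\partial_{\infty}X\approx S^{0}\ast\partial_{\infty}T$. From now on $\overline{X}$ is the visual compactification of $(X,d)$, and $G$ acts on $X$ as in Lemma \ref{action}.

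\begin{lemma}\label{key}
For all $a>0$, all $b,x\in\R$ and all $y,y'\in T$,
\[
|h(ax+b,y')-h(x,y)|\;\leq\;|\log a|+\bigl|\,\|y'\|-\|y\|\,\bigr|+|b|\,e^{-\|y'\|}.
\]
\end{lemma}

\begin{proof}
The functions $\tau\mapsto\arsinh\tau$ and $\tau\mapsto\arsinh(e^{\tau}x)$ have derivatives $1/\sqrt{1+\tau^{2}}$ and $e^{\tau}x/\sqrt{1+e^{2\tau}x^{2}}$, so both are $1$-Lipschitz. The first gives
\[
|h(ax+b,y')-h(ax,y')|\leq|b|\,e^{-\|y'\|}.
\]
The second, evaluated at $\tau=\log a-\|y'\|$ and at $\tau=-\|y\|$, gives
\[
|h(ax,y')-h(x,y)|\leq|\log a|+\bigl|\,\|y'\|-\|y\|\,\bigr|.\qedhere
\]
\end{proof}

\subsection{The nullity condition}

\begin{proposition}\label{metric}
The formula $\rho(p,p')=\sup_{g\in G}d(gp,gp')$ defines a proper $G$-invariant metric on $X$ that induces its topology.
\end{proposition}

\begin{proof}
Let $p=(x,y)$, $p'=(x',y')$ and $g\in G$. Since $gx'=gx+a_{g}(x'-x)$, Lemma \ref{key} with $a=1$ and $b=a_{g}(x'-x)$ yields
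\[
|h(gx',gy')-h(gx,gy)|\leq d_{T}(y,y')+|a_{g}|\,e^{-\|gy'\|}\,|x'-x|.
\]
The triangle inequality gives $\|gv_{0}\|\leq\|gy'\|+\|y'\|$, so $|a_{g}|e^{-\|gy'\|}\leq e^{\|y'\|}$ by Lemma \ref{action}(2). Adding the distance in $T$ and taking the supremum over $g$, we get
\[
d(p,p')\;\leq\;\rho(p,p')\;\leq\;2\,d_{T}(y,y')+e^{\|y'\|}|x'-x|.
\]
So $\rho$ is finite, and hence is a $G$-invariant metric. The two inequalities show that $\rho(p,p')\to0$ exactly when $p\to p'$. A closed $\rho$-ball is then a closed subset of a closed $d$-ball, so it is compact.
\end{proof}

\begin{theorem}\label{Z}
The pair $(\overline{X},\partial_{\infty}X)$ is a $\mathcal{Z}$-structure on $G$.
\end{theorem}

\begin{proof}
Conditions (1)--(3) of Definition \ref{defZ} hold by (V1), Lemma \ref{action} and Proposition \ref{metric}. Suppose that nullity fails for $K$ and $\mathcal{U}$, so that there are distinct elements $g_{1},g_{2},\ldots$ with no $g_{i}K$ contained in a member of $\mathcal{U}$. Fix $p\in K$. By properness, after passing to a subsequence, $g_{i}p$ converges to some $z\in\partial_{\infty}X$. Choose $U\in\mathcal{U}$ containing $z$, and points $q_{i}\in g_{i}K-U$. Then $d(g_{i}p,q_{i})\leq\diam_{\rho}K<\infty$, so $q_{i}\to z$ by (V3). This contradicts $q_{i}\notin U$.
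\end{proof}

\section{$\mathcal{EZ}$-structures on generalized Baumslag-Solitar groups}

It remains to extend the action to the boundary. Let $\varepsilon_{g}=\pm1$ be the sign of $a_{g}$. Since $g\mapsto\varepsilon_{g}$ is a homomorphism, the maps $(x,y)\mapsto(\varepsilon_{g}x,gy)$ form an action of $G$ on $\R\times T$ that preserves the $\ell^{2}$ metric. Transporting it by $F$ gives an action $g\mapsto\gamma_{g}$ on $(X,d)$ by isometries:
\[
\gamma_{g}(x,y)=F^{-1}\bigl(\varepsilon_{g}h(x,y),\,gy\bigr).
\]

\begin{proposition}\label{close}
For each $g\in G$ we have $\sup_{p\in X}d(gp,\gamma_{g}p)<\infty$.
\end{proposition}

\begin{proof}
Let $p=(x,y)$. The points $gp$ and $\gamma_{g}p$ have the same $T$-coordinate, and $h$ is odd in its first variable. Also $\bigl|\,\|gy\|-\|y\|\,\bigr|\leq\|gv_{0}\|$, because $\|y\|=d_{T}(gv_{0},gy)$. So Lemma \ref{key} gives
\begin{align*}
d(gp,\gamma_{g}p)&=\bigl|h(a_{g}x+b_{g},gy)-\varepsilon_{g}h(x,y)\bigr|\\
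&=\bigl|h(|a_{g}|x+\varepsilon_{g}b_{g},gy)-h(x,y)\bigr|\\
&\leq\bigl|\log|a_{g}|\bigr|+\|gv_{0}\|+|b_{g}|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (V2), the action $g\mapsto\gamma_{g}$ extends to $\overline{X}$. Keep the standard action of $G$ on $X$, and set $gz=\gamma_{g}z$ for $z\in\partial_{\infty}X$. This is an action on the set $\overline{X}$, so by Theorem \ref{Z} it suffices to show that each $g$ is continuous. Its restrictions to the open set $X$ and to $\partial_{\infty}X$ are continuous. As $\overline{X}$ is metrizable, we need only consider a sequence $p_{i}\in X$ converging to some $z\in\partial_{\infty}X$. For such a sequence $\gamma_{g}p_{i}\to\gamma_{g}z$, and so $gp_{i}\to\gamma_{g}z=gz$ by Proposition \ref{close} and (V3).
\end{proof}

\begin{remark}
The action on $X$ is free, and $\overline{X}$ is finite-dimensional, being a countable union of compact sets of dimension at most $2$. So the construction also meets the stricter original definitions of \cite{Bes96} and \cite{FaLa05}. On $S^{0}\ast\partial_{\infty}T$ the group acts by the join of $g\mapsto\varepsilon_{g}$ with its action on the ends of $T$. For $BS(m,n)$ this is the boundary action found in \cite{GMT19}, including the reflections that occur when $mn<0$.
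\end{remark}

\begin{remark}
Proposition \ref{metric} needs $h$ to depend on $y$. In $BS(1,2)$, the element $t^{k}$ carries $[0,1]\times\{v_{0}\}$ to $[0,2^{k}]\times\{t^{k}v_{0}\}$. No homeomorphism of the $\R$-factor alone can make the lengths of these segments uniformly bounded.
\end{remark}

\end{document}
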